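\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\M{\mathcal{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\begin{document}
\title{Meromorphic functions with zeros, $1$-points and poles on three lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study meromorphic functions whose zeros, $1$-points and poles lie on three lines, no two of which are parallel. Such functions can have positive order if and only if the lines pass through one point. Otherwise the characteristic is $O((\log r)^3)$, and this bound is attained. For concurrent lines the possible orders depend on arithmetic properties of the angles between the lines. We determine them for almost all triples of lines, and for all triples if the growth is regular.
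\end{abstract}

\section{Introduction and results}
The problem of placing the zeros and $1$-points of a function on straight lines goes back to Milloux~\cite{Mi} and Biernacki~\cite{Bi}. For entire functions it is solved. Parallel lines were treated by Baker~\cite{Ba} and Kobayashi~\cite{Ko}, and Bergweiler, Eremenko and Hinkkanen~\cite[Theorem~1]{BEH} completed Milloux's work on intersecting lines.
\begin{thmx}
If the zeros of a transcendental entire function $f$ lie on a line, and its $1$-points lie on another line intersecting the first one, then $f(z)=e^{az+b}$ or $f(z)=1-e^{az+b}$.
\end{thmx}
For meromorphic functions two values can be prescribed freely, so the corresponding problem concerns three values. Edrei's bound for the order~\cite{Ed} applies only in the presence of a deficient value. Bergweiler and Eremenko treated three values on one and the same line in~\cite{BE1}, and three rays in~\cite{BE2}.
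\begin{thmx}\label{thmB}
Three distinct rays from the origin contain all but finitely many zeros, $1$-points and poles, respectively, of some transcendental meromorphic function if and only if they are equally spaced.
\end{thmx}
Their example for equally spaced rays is a quotient of Airy functions, of order $3/2$.

Here we consider three lines $L_1,L_2,L_3$, \emph{no two of which are parallel}. Let $\M$ be the class of functions meromorphic in $\C$ which have infinitely many zeros, all on $L_1$, infinitely many $1$-points, all on $L_2$, and infinitely many poles, all on~$L_3$. If the lines are concurrent, then $\M$ is large, whatever the angles are.
\begin{example}\label{ex}
Let $L_j=e^{i\theta_j}\R$ and $\vartheta_j=\theta_1+\theta_2+\theta_3-2\theta_j$. Let $G$ be an infinite canonical product of genus $0$ with negative zeros, and put $G_j(z)=G(e^{-i\vartheta_j}z)$. Then
\[
f=\frac{G_2-G_3}{G_2-G_1}
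\]
belongs to $\M$ and has the same order as $G$.
\end{example}
This is verified in Section~\ref{s3}. For lines which form a triangle the class $\M$ is still non-empty, but its members grow very slowly.
\begin{theorem}\label{t1}
Suppose that the three lines have no common point. Then
\[
T(r,f)=O((\log r)^3)
\]
for every $f\in\M$. There exist $f\in\M$ and $c>0$ with $T(r,f)\geq c(\log r)^3$ for large~$r$.
\end{theorem}
Thus $\M$ contains a function of positive order if and only if the lines are concurrent.

Concurrent lines divide the plane into six sectors, with openings $s_1\leq s_2\leq s_3$, each occurring twice. So $s_1+s_2+s_3=\pi$. By the $\gcd$ of positive numbers we mean the largest number of which they are integer multiples, and $0$ if there is no such number. Put
\[
\delta=\begin{cases}
\gcd(s_1,s_2,s_3)&\text{if } s_3\leq\pi/2,\\
\min\{\gcd(s_1,s_2),\,2s_3-\pi\}&\text{if } s_3>\pi/2.
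\end{cases}
\]
\begin{theorem}\label{t2}
Suppose that the lines are concurrent. Then $\M$ contains functions of every order $\rho$ with
\begin{equation}\label{bound}
0\leq\rho\leq\frac{\pi}{\pi-\delta}.
\end{equation}
If $s_1=s_2=s_3$, then $\M$ also contains a function of order~$3$.
\end{theorem}
We call a function $f\in\M$ of order $\rho$ \emph{regular} if, on each of the six half-lines, the number of zeros, $1$-points and poles of modulus at most $r$ is $(c+o(1))r^\rho$, with constants $c\geq0$ which do not all vanish. The functions of order $1<\rho\leq 3/2$ constructed for Theorem~\ref{t2} are regular.
\begin{theorem}\label{t3}
Suppose that the lines are concurrent, and let $f\in\M$ have order~$\rho$. Then either $s_1=s_2=s_3$, $\rho=3$ and the Schwarzian derivative of $f$ is rational, or $\rho\leq 3/2$. In the second case~\eqref{bound} holds, provided that one of the following conditions is satisfied:
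\begin{itemize}
\item[$(a)$] $s_3\geq\pi/2$;
\item[$(b)$] $s_1,s_2,s_3$ are linearly independent over $\mathbb{Q}$;
\item[$(c)$] $f$ is regular.
\end{itemize}
\end{theorem}
Hence for almost all triples of concurrent lines the set of orders is exactly $[0,1]$. For the angles $30^\circ,60^\circ,90^\circ$ it is $[0,6/5]$, and for three equal angles it is $[0,3/2]\cup\{3\}$. We do not know whether the conditions $(a)$--$(c)$ can be dropped; see Remark~\ref{rem}. Parallel lines are not considered in this paper.

As in~\cite{BEH} and~\cite{BE2}, we begin with limits of rescaled subharmonic functions. The main point is to combine them with the exact symmetries that come from reflection in the three lines. Following a closed orbit of these reflections, the analogue of Fagnano's billiard orbit, gives Theorem~\ref{t1}. For concurrent lines, a Euclidean algorithm applied to the rotations which they generate produces an entire function that is small in too wide a sector.

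\section{Rescaling limits}\label{s2}
Let $f\in\M$. We write $f=-F_1/F_3$ with entire functions $F_j$ without common zeros such that
\[
F_1+F_2+F_3=0 .
\]
The zeros of $F_j$ lie on $L_j$, and the three indices play the same role. Throughout, $j,k,l$ is a permutation of $1,2,3$, and $c,C$ denote positive constants. For the facts about subharmonic functions that we use, see~\cite[Chapter~III]{Ho}.

Let $\ell_j$ be the line through $0$ parallel to $L_j$. These lines consist of six rays and bound six \emph{basic sectors}. We number the lines so that $s_j$ is the opening of the two basic sectors not adjacent to~$\ell_j$. For large $r$ put
\[
D(r)=1+\max\log|F_j(z)/F_k(z)|,
\]
where the maximum is over $j,k$ and over the six points of modulus $r$ on the bisectors of the basic sectors. Let $A(r)$ be the spherical area of the image of $\{|z|\leq r\}$ under $f$, with multiplicity and divided by $\pi$. Thus $T(r,f)=\int_0^rA(t)\,dt/t+O(1)$.

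\begin{lemma}\label{l1}
For $K>1$ there exists $C$ such that $\bigl|\log|F_j(z)/F_k(z)|\bigr|\leq CD(r)$ whenever $r$ is large, $r/K\leq|z|\leq Kr$ and $\dist(z,L_j\cup L_k)\geq r/K$. Moreover, $A(2r)-A(r)=O(D(r))$.
\end{lemma}
\begin{proof}
Off the three lines, $-F_j/F_k$ omits $0$, $1$ and $\infty$. By Schottky's theorem, $1+\log^+|F_j/F_k|$ changes at most by a constant factor in a disk whose double misses the lines. A point $z$ with $r/(2K)\leq|z|\leq 2Kr$, at distance $d>0$ from the lines, can be joined to one of the six points by a chain of $O(1+\log^+(r/d))$ such disks. So $h=\log|F_j/F_k|$ satisfies $|h(z)|\leq C(r/d)^mD(r)$ for some~$m$.

The function $h$ is harmonic off $L_j\cup L_k$. For every $p>0$, the value of $|h|^p$ at the center of a disk of harmonicity is at most $C_p$ times its mean over the disk~\cite[\S 9, Lemma~2]{FS}. Taking $p=1/(2m)$ gives the first claim.

The annulus $r\leq|z|\leq2r$ is covered by boundedly many disks, on the double of each of which some $\log(1+|F_j/F_k|^2)$ is subharmonic and lies between $0$ and $CD(r)$. Its Riesz measure is comparable to the spherical area measure of~$f$. This gives the second claim.
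\end{proof}

\begin{lemma}\label{l2}
Let $r_n\to\infty$, $N_n\to\infty$ and $D(r_n)=O(N_n)$. Along a subsequence, the limits
\[
v_{jk}(z)=\lim_{n\to\infty}\frac1{N_n}\log\left|\frac{F_j(r_nz)}{F_k(r_nz)}\right|
\]
exist in $L^1_{\rm loc}(\C\setminus\{0\})$. The function $v_{jk}$ is harmonic off $\ell_j\cup\ell_k$ and subharmonic off~$\ell_k$.

Suppose that the $v_{jk}$ do not all vanish. Then some of the six rays, called \emph{boundary rays}, divide $\C\setminus\{0\}$ into \emph{tracts}, each with a label $1$, $2$ or $3$. In a tract with label $j$ the function $v_{jk}=v_{jl}$ is negative and subharmonic, and on compact subsets of this tract
\begin{equation}\label{close}
F_k(r_nz)/F_l(r_nz)=-1+O(e^{-cN_n}).
\end{equation}
A boundary ray on $\ell_j$ separates tracts with the labels $k$ and $l$. There are four possibilities, named after the number of tracts.
\begin{itemize}
\item[] Type 1. There are no boundary rays.
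\item[] Type 2. The boundary rays form one of the lines $\ell_j$.
\item[] Type 3. Every second ray is a boundary ray. The tract with label $j$ has opening $\pi-s_j$.
\item[] Type 6. All rays are boundary rays and $s_1=s_2=s_3$. In each tract the negative function is $-(ar^3+br^{-3})|\sin3(\theta-\theta_0)|$, where $z=re^{i\theta}$, with the same $a,b\geq0$ for all tracts.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{l1} the rescaled functions are locally bounded off $\ell_j\cup\ell_k$. Near $\ell_j$ they are subharmonic, and bounded above since $|F_j/F_k|\leq1+|F_l/F_k|$. This gives the first statement.

The two largest of the numbers $|F_j|$ differ at most by the factor~$2$. As the $v_{jk}$ are harmonic in a basic sector, either they all vanish there, or there is a label $j$ such that $v_{kl}=0$ and $v_{jk}=v_{jl}<0$ there.

Consider the two basic sectors adjacent to a ray of $\ell_j$. Across this ray $v_{kl}$ is harmonic and $v_{jk}$ is subharmonic. If $v_{kl}$ vanishes identically, the maximum principle shows that either both sectors are unlabelled or both have the label~$j$. Otherwise both have a label in $\{k,l\}$. If these labels agree, then $v_{kl}\neq0$ on the ray. If they differ, we call the ray a boundary ray. Then $v_{kl}$ vanishes on it and is odd with respect to it. In particular, if one basic sector is labelled, all are. The statements about a tract follow, \eqref{close} by Hartogs's lemma.

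Going around the origin, the labels describe a closed walk on a triangle, in which a boundary ray on $\ell_j$ corresponds to the edge opposite to the vertex~$j$. In a closed walk all edges are used with the same parity, and the sequence of edges $j,k,j,k$ is not a walk. So apart from the four types, the only possibility is that there are exactly three boundary rays and that they are consecutive.

In that case two of them, $R\subset\ell_j$ and $R'\subset\ell_k$, bound a basic sector of opening less than $\pi/2$, with the large tract on the other side of~$R$. The function $v_{kl}$ is harmonic in the half-plane bounded by $\ell_k$ which contains $R$. It is odd with respect to $R$ and tends to $0$ at~$R'$. So it vanishes on the mirror image of $R'$, which lies in the large tract. This is a contradiction.

For type~6 the same reflection argument shows that adjacent sectors have equal openings. The stated formula is the general form of a negative harmonic function in such a sector with zero boundary values.
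\end{proof}

\begin{lemma}\label{l3}
If a limit of type~6 exists, then the lines are concurrent, $f$ has order $3$, and its Schwarzian derivative is rational. Otherwise $f$ has order at most $3/2$.
\end{lemma}
\begin{proof}
We take $N_n=D(r_n)$, so that the limits do not vanish. By Lemma~\ref{l2} and compactness, there exists $D_0$ with the following properties. If $D(r)>D_0$, then at each of the six points one $|F_j|$ is less than half of each of the others. This attaches labels to the basic sectors, which are constant on each component of $\{r\colon D(r)>D_0\}$. If they are those of type~6, then
\begin{equation}\label{three}
D(2r)+D(r/2)\geq8D(r),
\end{equation}
because for this type $D(tr_n)/D(r_n)\to at^3+bt^{-3}$ with $a+b=1$.

Suppose that $(r_n)$ gives a limit of type~6, and let $I_n$ be the component containing~$r_n$. If $I_n$ is bounded, let $r_n^*$ be a point where $D$ attains its maximum on~$I_n$. By Lemma~\ref{l1}, $[r_n^*/2,2r_n^*]\subset I_n$ for large $n$, which contradicts~\eqref{three}. So~\eqref{three} and $D(r)>D_0$ hold for all large~$r$.

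If $D(2r)<4D(r)$, then~\eqref{three} gives $D(r/2)\geq4D(r)$, $D(r/4)\geq4D(r/2)$, and so on, which is impossible for large~$r$. Hence $D(r)\to\infty$, and all limits are of type~6 with $b=0$. It follows that $D(2r)/D(r)\to8$. The number of zeros of $f$ in $r\leq|z|\leq 2r$ is comparable to $D(r)$, so $f$ has order~$3$.

The rest is as in~\cite[\S 4]{BE2}. In the two sectors around a ray of $\ell_j$, the gradient of $v_{kl}$ does not vanish. So $f$ has only finitely many critical points, and its Schwarzian derivative $Q$ is rational by the lemma on the logarithmic derivative. Take a coordinate in which $L_j=\R$. The large zeros of $F_j$ are zeros of a solution of $w''+Qw/2=0$, and $\int|w|^2\im Q\,dx=0$ between two of them. Hence $Q$ is real. So $Q\,dz^2$ is symmetric with respect to all three lines. If these were not concurrent, the reflections would generate a translation. Then $Q$ would be constant and $f$ would have order at most~$1$.

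Now suppose that type~6 does not occur. If $D(r)/r^\lambda$ is unbounded for some $\lambda>3/2$, choose $r_n\to\infty$ such that $D(r)/r^\lambda\leq D(r_n)/r_n^\lambda$ for $r\leq r_n$. Then $|v_{jk}(z)|\leq|z|^\lambda$ on the bisectors, for $|z|\leq1$. For type~1 this is impossible, since a negative subharmonic function in $\C\setminus\{0\}$ is constant. For types 2 and 3 some tract has opening at least $2\pi/3$. A positive superharmonic function there is at least $c|z|^{3/2}$ on every interior ray near $0$, again a contradiction. By Lemma~\ref{l1}, $f$ has order at most $3/2$.
\end{proof}

For the rest of this section let $f$ have order $\rho<2$. We choose the $F_j$ of order at most $\max\{\rho,1\}$. Let $\sigma_j$ be the reflection in $L_j$ and $d_j$ the signed distance from~$L_j$. The entire function $F_j/\overline{F_j\circ\sigma_j}$ has no zeros, has order less than $2$ and has modulus $1$ on $L_j$. Hence
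\[
\log|F_j(z)|-\log|F_j(\sigma_jz)|=\alpha_jd_j(z)
\]
with $\alpha_j\in\R$. Multiplying all $F_j$ by a suitable $e^{bz}$, we arrange that $\alpha_2=\alpha_3=0$. If $\alpha_j=0$, Hadamard's factorization shows that the derivative of $\log|F_j|$ in the direction normal to $L_j$, away from $L_j$, is
\begin{equation}\label{normal}
\dist(z,L_j)\sum_{F_j(\zeta)=0}|z-\zeta|^{-2}.
\end{equation}

Given a limit of type~3, we rotate, and if necessary reflect, the plane so that
\begin{equation}\label{coord}
\text{the boundary rays on $\ell_2,\ell_3,\ell_1$ have the arguments $-s_2,\ s_3,\ 2s_3+s_1$.}
\end{equation}
Then $\sigma=\sigma_2\sigma_1\sigma_3$ has the form $\sigma z=\overline z+\omega$. It is a reflection, that is, $\re\omega=0$, if and only if the lines are concurrent.

\begin{lemma}\label{l4}
Suppose that $(r_n)$ gives a limit of type~3. Then $\alpha_1=0$, and if $z-r_n$ is bounded, then
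\begin{equation}\label{glide}
\log|F_3(z)|-\log|F_3(\sigma z)|=O(e^{-cN_n}).
\end{equation}
\end{lemma}
\begin{proof}
The points $z$, $\sigma_3z$, $\sigma_1\sigma_3z$ and $\sigma z$ have arguments close to $0$, $2s_3$, $2s_3+2s_1$ and $2\pi$. After division by $r_n$ they lie in compact subsets of the tracts with labels $1$, $2$, $3$ and~$1$. By~\eqref{close} we have, up to errors $O(e^{-cN_n})$,
\begin{align*}
\log|F_3(z)|&=\log|F_3(\sigma_3z)|=\log|F_1(\sigma_3z)|
=\log|F_1(\sigma_1\sigma_3z)|+\alpha_1d_1(\sigma_3z),\\
\log|F_1(\sigma_1\sigma_3z)|&=\log|F_2(\sigma_1\sigma_3z)|=\log|F_2(\sigma z)|=\log|F_3(\sigma z)|.
\end{align*}
Since $F_3$ has order less than $2$, we have $F_3'/F_3=o(r_n)$ at bounded distance from~$r_n$. So the left side of~\eqref{glide} is $o(r_n)$, while $|d_1(\sigma_3z)|\sim r_n\sin s_1$. Thus $\alpha_1=0$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s3}
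\begin{proof}[Proof of the upper bound]
By Lemma~\ref{l3}, $f$ has order at most $3/2$ and type~6 does not occur. It suffices to show that $A(2r)-A(r)=O(\log r)$. Suppose that $(A(2r_n)-A(r_n))/\log r_n\to\infty$. Put $N_n=D(r_n)$ and pass to a limit. By Lemma~\ref{l1}, $N_n/\log r_n\to\infty$, so $e^{-cN_n}$ tends to $0$ faster than any power of~$r_n$.

\emph{Type 1.} Some $F_j/F_k$ tends to $0$ uniformly for $r_n/2\leq|z|\leq4r_n$. Hence $A(2r_n)-A(r_n)\to0$, a contradiction.

\emph{Type 3.} Put $\varphi=\log|F_3|$ and $Y=\sum|r_n-\zeta|^{-2}$, the sum being over the zeros of $F_3$. Then $Y\geq c/r_n^2$, and the second derivatives of $\varphi$ are $O(Y)$ at bounded distance from~$r_n$. We apply~\eqref{glide} with $z=r_n$ and $z=r_n+i$. The vectors $\sigma z-z$ are $\omega$ and $\omega-2i$, and they are linearly independent since $\re\omega\neq0$. Therefore
\[
|\nabla\varphi(r_n)|=O(Y+e^{-cN_n})=O(Y).
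\]
But $|\nabla\varphi(r_n)|\geq cr_nY$ by~\eqref{normal}.

\emph{Type 2.} We may assume that $L_1=\R$ and that the upper and lower half-planes are the tracts with labels $2$ and~$3$. With $F^*(z)=\overline{F(\overline z)}$ put
\[
q=\frac{F_3F_1^*}{F_1F_2^*}.
\]
The zeros of $q$ are those of $F_3$ and lie on $L_3$. Its poles are those zeros of $F_2^*$ which do not cancel, and lie on the mirror image $L_2^*$ of~$L_2$. We have $L_2^*\neq L_3$ because the lines are not concurrent, so cancellation can occur at one point at most. By~\eqref{close},
\begin{equation}\label{q1}
q(r_nz)=1+O(e^{-cN_n})\quad\text{on compact subsets of }\{\im z>0\}.
\end{equation}

Suppose first that $L_3$ and $L_2^*$ are parallel. Choose a new coordinate in which $L_3=\R$, the upper half of $L_3$ is the positive axis, and $L_2^*=\R+ib$ with $b\neq0$. By~\eqref{q1}, $(\log q)'''(r_n)=O(e^{-cN_n})$. On the other hand, if $\xi+ib$ runs through the poles, then
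\[
\im(\log q)'''(r_n)=-2b\sum\frac{3(r_n-\xi)^2-b^2}{|r_n-\xi-ib|^6}.
\]
By~\eqref{q1} we have $|r_n-\xi|\geq cr_n$. So all terms of the sum are positive, and it is at least $cr_n^{-4}$. This is a contradiction.

Suppose now that $L_3$ and $L_2^*$ meet at a point $z_0$. The limit of $N_n^{-1}\log|q(r_nz)|$ is $w(z)=v_{31}(z)-v_{21}(\overline z)$. It is harmonic off $\ell_3\cup\ell_2^*$ and vanishes in the upper half-plane. Hence it vanishes in three of the four sectors bounded by these two lines. The fourth sector $\Sigma$ lies in the lower half-plane and has opening $\gamma<\pi$.

Near a side of $\Sigma$, the Riesz measure of $w$ lies on this side, so the difference between $w$ and its mirror image is harmonic. Thus $w$ has boundary values $0$ in $\Sigma$, and is a series in the functions $r^{\pm m\pi/\gamma}\sin(m\pi(\theta-\theta_0)/\gamma)$, $m\geq1$. But $w$ is the difference of two negative subharmonic functions in the lower half-plane. So its mean modulus on the arcs $\Sigma\cap\{|z|=r\}$ is $O(r+1/r)$. It follows that $w=0$.

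In particular, $q(r_nz)$ has $o(N_n)$ poles in $1/4<|z|<4$. Let $P_n$ be the monic polynomial with these zeros. The functions
\[
N_n^{-1}\log|(q(r_nz)-1)P_n(z)|
\]
are subharmonic in this annulus and are at most $o(1)$ on compact subsets. By~\eqref{q1} they are at most $-c$ on a fixed disk. By the two-constants theorem they are at most $-c'<0$ for $1\leq|z|\leq2$. Cartan's lemma gives a circle in the latter annulus on which $\log|P_n|\geq-o(N_n)$. Hence $q=1+O(e^{-cN_n})$ on a circle $|z|=t_n$ with $r_n\leq t_n\leq 2r_n$. Integration by parts yields
\[
\frac1{2\pi i}\int_{|z|=t_n}(z-z_0)^2\,\frac{q'(z)}{q(z)}\,dz\to0 .
\]
By the residue theorem this integral equals $e^{2i\theta}X_n-e^{2i\theta'}X_n'$, where $\theta$ and $\theta'$ are the directions of $L_3$ and $L_2^*$, and $X_n,X_n'\to+\infty$. Since $e^{2i\theta}\neq e^{2i\theta'}$, this is a contradiction.
\end{proof}

For the examples we use the Hermite--Biehler argument in the following form. Let $E$ be a non-constant entire function of genus $0$ without zeros in a closed half-plane bounded by a line~$\ell$. Let $\sigma$ be the reflection in $\ell$ and let $|\gamma|=1$. Then $|E|>|E\circ\sigma|$ in the open half-plane. So all zeros of $E-\gamma\,\overline{E\circ\sigma}$ lie on~$\ell$. Their number on a segment is, up to a bounded error, $1/\pi$ times the variation of $\arg E$ there.

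\begin{proof}[Verification of Example~\ref{ex}]
We have $\vartheta_k+\vartheta_l=2\theta_j$ and $\vartheta_k-\theta_j=\theta_l-\theta_k\notin\pi\Z$. Hence $G_l=\overline{G_k\circ\sigma_j}$, and the zeros of $G_k$ lie on one side of~$L_j$. So the zeros of $G_k-G_l$ lie on~$L_j$. Each zero of $G$ of modulus at most $r$ contributes at least a fixed amount to the variation of $\arg G_k$ on $L_j\cap\{|z|\leq r\}$. Since the functions $G_k-G_l$ have no common zero other than $0$, the claim follows.
\end{proof}

\begin{proof}[Proof of the sharpness]
We perturb this example by adjusting Taylor coefficients. (A comparison of Taylor coefficients, due to Nazarov, is used in~\cite[\S 3]{BE2} to exclude small orders for rays.) We may assume that $L_1=\ell_1$, $L_2=\ell_2$ and $L_3=\ell_3+\eta$, where $|\eta|\leq 1$ is as small as we like. Let $\ell_j=e^{i\theta_j}\R$, let $\vartheta_j$ be as in Example~\ref{ex}, and put
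\[
G(z)=\prod_{m=1}^\infty\left(1+\frac z{x_m}\right),\quad x_m=e^{K\sqrt m},\qquad
G_j(z)=e^{i\phi_j}G(e^{-i\vartheta_j}z).
\]
Put $P_j=G_k-G_l$ for cyclic $j,k,l$, and $S_jF(z)=e^{i(\phi_k+\phi_l)}\overline{F(e^{2i\theta_j}\overline z)}$. Then $S_jG_k=G_l$.

Let $\Pi_j$ be the closed half-plane bounded by $\ell_j$ which contains no zeros of~$G_k$. For $z\in\Pi_j$ and $r=|z|$ we have
\[
\log\frac{G(r)}{|G_k(z)|}\leq C\sum_m\min\left\{\frac r{x_m},\frac{x_m}r\right\}\leq C'\left(1+\frac{\log(r+2)}{K^2}\right),
\]
with $C'$ independent of $K\geq1$. We fix $K$ so large that $|G_k(z)|\geq cG(r)(r+2)^{-1/2}$ in~$\Pi_j$.

The condition $S_jE=-E$ means that the $m$-th Taylor coefficient of $E$ lies on the line $ie^{i(\phi_k+\phi_l)/2-im\theta_j}\R$. The lines for $j=1$ and $j=2$ form the angle $(\phi_2-\phi_1)/2-m(\theta_1-\theta_2)$. By the Borel--Cantelli lemma we can choose the $\phi_j$ such that the sine of this angle has modulus at least $c(m+1)^{-2}$ for all~$m$. Hence we can write
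\[
P_3(z)-P_3(z-\eta)=E_1(z)+E_2(z),\qquad S_jE_j=-E_j,
\]
where the $m$-th coefficient of $E_j$ is at most $C(m+1)^2$ times that of the left side in modulus. The latter coefficients are majorized by those of $2|\eta|G'(z+1)$. Moreover, $G^{(p)}\leq (G'/G)^pG$ and $G'(r)/G(r)=O(\log^2(r+2)/(r+1))$ on the positive axis. Therefore
\[
|E_j(z)|\leq C|\eta|\,G(r)\,\frac{\log^6(r+2)}{r+1}.
\]
If $\eta$ is small, then $|E_j|<|G_k|$ in $\Pi_j$.

Now put $F_1=P_1+E_1$, $F_2=P_2+E_2$ and $F_3(z)=P_3(z-\eta)$. The sum of these functions is~$0$. For $j=1,2$ we have $F_j=E-S_jE$, where $E=G_k+E_j/2$ has order $0$, has no zeros in $\Pi_j$, and satisfies $\arg E=\arg G_k+O(1)$ on~$\ell_j$. So for $j=1,2,3$ the zeros of $F_j$ lie on $L_j$, and at least $c(\log r)^2$ of them lie in $|z|\leq r$. Thus $f=-F_1/F_3$ has the required properties.
\end{proof}

\section{Proof of Theorem~\ref{t2}}\label{s4}
The orders in $[0,1]$ are provided by Example~\ref{ex}. If $f$ is the quotient of Airy functions mentioned after Theorem~\ref{thmB}, then $f(z^2)$ has order $3$ and its zeros, $1$-points and poles lie on three equally spaced lines. It remains to treat the orders $1<\rho\leq\pi/(\pi-\delta)$.

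Let $0<d\leq1/3$ and $1<\rho\leq1/(1-d)$, and put $b=1/\rho-1+d\geq0$. We define
\[
G(z)=\sum_{n=0}^\infty\frac{\Gamma(d(n+1))}{n!\,\Gamma(bn+1/2)}\,z^{n+1},\qquad
W(y)=\frac1{2\pi i}\int\frac{\Gamma(w)\Gamma(bw+1/2)}{\Gamma(dw+1-d)}\,y^{-w}\,dw .
\]
The integral is over a positively oriented loop around the negative real axis, and $y$ lies on the Riemann surface of the logarithm.

We use two classical asymptotic formulas. By Wright~\cite{Wr}, there are $c,C_1>0$ such that for small $\varepsilon>0$
\begin{equation}\label{Wr}
G(z)=C_1z^\mu\exp(cz^\rho)(1+o(1))+O(1)\quad\text{for }|\arg z|\leq\frac\pi{2\rho}+\varepsilon,
\end{equation}
while $G$ is bounded outside this sector. Here $\mu=1+\rho(d-1/2)>0$. By Braaksma~\cite{Br}, there are $C_2\neq0$ and $\nu\in\R$ such that
\begin{equation}\label{Br}
W(y)=C_2y^\nu\exp(-cy^\rho)(1+o(1))\quad\text{in closed subsectors of }|\arg y|<\frac\pi\rho .
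\end{equation}

\begin{lemma}\label{l5}
Let $s\in(0,\pi)$ be an integer multiple of $\pi d$. Suppose that $\rho s\leq\pi/2$ or that $1/d\in\Z$. Then
\[
\Phi_s(z)=G(e^{is}z)-G(e^{-is}z)
\]
has order $\rho$ and only finitely many non-real zeros.
\end{lemma}
\begin{proof}
The function $\Phi_s/i$ is real, and $\Phi_{\pi-s}(z)=-\Phi_s(-z)$. Near the rays $\arg z=\pm s$, one of the two terms of $\Phi_s$ dominates by~\eqref{Wr}. So $\Phi_s$ has order $\rho$, and no large zeros there.

Next consider $z=-y$ with $|\arg y|\leq\pi-s-\varepsilon$. Since $s$ is a multiple of $\pi d$,
\[
\cos(\pi bw)\,\frac{\sin s(1-w)}{\sin\pi d(1-w)}=\sum_m c_me^{-i\tau_mw}
\]
is a finite sum. The extreme frequencies are $\pm\tau$, where $\tau=s-\pi d+\pi b=s-\pi+\pi/\rho$. We multiply the integrand of $W$ by this sum. Only the poles of $\Gamma(w)$ remain, and the residue theorem and the reflection formula give
\[
\sum_mc_mW(e^{i\tau_m}y)=\frac{\Phi_s(-y)}{-2iy}.
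\]
All arguments $\tau_m+\arg y$ lie in a closed subinterval of $(-\pi/\rho,\pi/\rho)$. By~\eqref{Br}, the term for which $|\tau_m+\arg y|$ is largest dominates.

If $\tau=0$, there is just one term and there are no large zeros. If $\tau>0$, the large zeros lie near $\arg y=0$. There the two extreme terms dominate, and their ratio is $\exp(i(c'y^\rho+c''))(1+o(1))$ with real constants $c'\neq0$ and~$c''$. By Rouch\'e's theorem the large zeros are simple and lie singly in small disks centered on the real axis. By symmetry they are real.

It remains to consider $|\arg z|\leq s-\varepsilon$. If $1/d\in\Z$, we apply the preceding argument to $\Phi_{\pi-s}$. If $\rho s\leq\pi/2$, we use~\eqref{Wr}. The bounded terms are negligible since $\mu>0$. One exponential dominates away from the positive axis, and near this axis there are two, to which Rouch\'e's theorem applies as before.
\end{proof}

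\begin{proof}[Proof of Theorem~\ref{t2}]
Let $1<\rho\leq\pi/(\pi-\delta)$. If $s_3\leq\pi/2$, take $d=\delta/\pi$. Then $1/d\in\Z$, and Lemma~\ref{l5} applies to $s_1,s_2,s_3$. If $s_3>\pi/2$, take $d=\gcd(s_1,s_2)/\pi$. From $\delta\leq2s_3-\pi$ we get $\rho(s_1+s_2)\leq\pi/2$. So Lemma~\ref{l5} applies to $s_1$, $s_2$ and $s_1+s_2=\pi-s_3$. In both cases each $\Phi_{s_j}$ has only finitely many non-real zeros.

Define $G_j$ as in Example~\ref{ex}, with the present function $G$, and put $F_j=G_k-G_l$ for cyclic $j,k,l$. Then $F_j(e^{i\theta_j}z)=\pm\Phi_{s_j}(\pm z)$. Craven, Csordas and Smith~\cite{CCS} proved that if a real entire function of order less than $2$ has only finitely many non-real zeros, then all its derivatives of sufficiently high order have only real zeros. So for large $N$ the zeros of $F_j^{(N)}$ lie on~$L_j$.

As $\rho$ is not an integer, these zeros have exponent of convergence~$\rho$. Thus $f=-F_1^{(N)}/F_3^{(N)}$ belongs to $\M$ and has order~$\rho$. The asymptotic formulas may be differentiated, so the $F_j^{(N)}$ have completely regular growth. Hence $f$ is regular~\cite[Chapter~III]{Le}.
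\end{proof}

\section{Proof of Theorem~\ref{t3}}\label{s5}
The first statement is contained in Lemmas~\ref{l2} and~\ref{l3}. Let the lines meet at $0$ and suppose that $\pi/(\pi-\delta)<\rho\leq3/2$. We choose $\kappa$ with
\[
\delta<\kappa<\pi-\pi/\rho ,
\]
and put $\beta=(\pi-\kappa)/2$ and $J=[\beta,2\pi-\beta]$. The length of $J$ is $L=\pi+\kappa$, and $\cos\rho\beta<0$.

\medskip
\emph{Step 1: the limit functions.} Let the $F_j$ be normalized as in Section~\ref{s2}. Then $B(r)=\max_j\log M(r,F_j)$ has order~$\rho$. Let $(r_n)$ be a sequence of P\'olya peaks~\cite{DS}, so that $B(tr_n)\leq(1+o(1))t^\rho B(r_n)$ locally uniformly for $t>0$.

Along a subsequence, $\log|F_j(r_nz)|/B(r_n)$ tends to a subharmonic function~$u_j$. Let $M(r)$ be the maximum of $u=\max_ju_j$ on $|z|=r$. Then $M(r)\leq r^\rho$ and $M(1)=1$. If $H\not\equiv0$ is a finite linear combination of rotations of the $F_j$, we obtain in the same way a subharmonic limit $u_H\leq M(|z|)$ with non-negative circular means. Hence
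\begin{equation}\label{L1}
\int_0^{2\pi}|u_H(re^{i\theta})|\,d\theta\leq4\pi M(r).
\end{equation}

Lemma~\ref{l2} applies with $N_n=B(r_n)$ and $v_{jk}=u_j-u_k$. If the $v_{jk}$ vanish or are of type~1, then $u$ is harmonic. Since $1<\rho<2$ and $u\leq|z|^\rho$, this gives $u=0$, which is false. For type~2, a positive superharmonic function $u-u_j$ in a half-plane has circular means at least $cr$ near $0$, contrary to~\eqref{L1}. So the limit has type~3. We use the coordinates~\eqref{coord}. By Lemma~\ref{l4}, each $u_j$ is symmetric with respect to~$L_j$.

Let $g_j(r,t)$ be the value of $u_j$ at modulus $r$ and at angular distance $s_j+t$ from the boundary ray on~$L_j$. It is harmonic for $-s_j<t<\pi-s_j$. In the tract with label $j$ we have $u_k=u_l$, which says that $g_k(r,t)=g_l(r,-t)$. These three identities show that the $g_j$ are restrictions of a single function $g(r,t)$, which is even in $t$ and harmonic for $|t|<\pi-s_1$.

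We claim that
\begin{equation}\label{mono}
g(r,t)\ \text{is non-increasing in $t$ for }0\leq t<\pi-s_1 .
\end{equation}
Write $g(r,t)=\re\mathcal G(re^{it})$ with $\mathcal G$ holomorphic. The derivative $\mathcal G'$ is real for $t=0$, and it is not constant since $g\not\equiv0$ and $g=O(r^\rho)$. By~\eqref{normal} for $j=1$, we have $\im(e^{-is_1}\mathcal G')\leq0$ for $-s_1<t<\pi-s_1$. So $s_1-\pi<\arg\mathcal G'<s_1$ there.

Thus $\arg(z\mathcal G'(z))$ is a bounded harmonic function in the sector $0<t<\pi-s_1$. It vanishes on one side, and its cluster values on the other side lie in $[0,\pi]$. Hence it takes values in $[0,\pi]$, and $\partial g/\partial t=-\im(z\mathcal G')\leq0$. This proves~\eqref{mono}. In particular, $M(r)=g(r,0)$.

\medskip
\emph{Step 2: auxiliary entire functions.} There are constants $\gamma_j$ of modulus $1$ such that the maps $S_jF=\gamma_j\overline{F\circ\sigma_j}$ satisfy $S_jF_j=F_j$. Put $U=S_1S_2$ and $V=S_1S_3$. Up to constant factors of modulus $1$, we have $UF(z)=F(e^{-2is_3}z)$ and $VF(z)=F(e^{2is_2}z)$, so these operators commute. Applying $S_1$ to $F_2+F_3=-F_1$ gives
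\[
(1-V)F_3=-(1-U)F_2 .
\]
By this identity there is a unique family of entire functions $H_C$, indexed by the free abelian group generated by $U$ and $V$, such that
\begin{equation}\label{cocycle}
H_U=F_3,\qquad H_V=-F_2,\qquad H_{CC'}=H_C+CH_{C'} .
\end{equation}
(In Example~\ref{ex} one has $H_C=(1-C)G_1$.)

It follows that $(1-U)H_C=(1-C)F_3$. If $C$ rotates by an angle in $(0,\pi)$, then $CF_3\neq F_3$, since the zeros of $F_3$ lie on a line. So $H_C\not\equiv0$ in this case.

The elements $C_1=V^{-1}U$, $C_2=V$ and $C_3=U^{-1}$ rotate by the angles $p_j=2s_j$. We have $H_{C_1}=-V^{-1}F_1$, $H_{C_2}=-F_2$ and $H_{C_3}=-U^{-1}F_3$. So $H_{C_j}$ is, up to a constant factor, $F_j$ rotated such that its boundary ray has the argument $-s_j$. Writing $\|\theta\|=\dist(\theta,2\pi\Z)$, we conclude that
\begin{equation}\label{basic}
u_{H_{C_j}}(re^{i\theta})=g\bigl(r,\min\{\|\theta\|,\|\theta+p_j\|\}\bigr)\quad\text{a.e.}
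\end{equation}

A \emph{chain} is a finite sequence in $J$ whose steps are of the form $\pm p_j$. Its \emph{product} is the product of the corresponding elements $C_j^{\pm1}$. By~\eqref{mono}, \eqref{cocycle} and~\eqref{basic},
\begin{equation}\label{chain}
u_{H_C}(re^{i\theta})\leq g(r,\beta)
\end{equation}
almost everywhere on the set where a chain with product $C$ starts at~$\theta$.

\medskip
\emph{Step 3: a short period.} In this step we identify $J$ with $[0,L]$. We call $p$ a \emph{period} on $[0,L']$ if there is an element $C$ such that any two points $\theta,\theta+p\in[0,L']$ are joined by a chain with product~$C$. The $p_j$ are periods on $[0,L]$. If $p<p'$ are periods on $[0,L']$, then $p'-p$ is a period on $[0,L'-p]$, as we see by going up by $p'$ and down by~$p$.

We claim that under the hypothesis $(a)$ or $(b)$ there is a period $p$ on some interval $[0,L']$ with
\begin{equation}\label{short}
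0<p<2\kappa\quad\text{and}\quad p<L'.
\end{equation}

Suppose that $(b)$ holds. We use the algorithm of Castelli, Mignosi and Restivo~\cite{CMR} for words with three periods: subtract the smallest of the three periods from the other two, and shorten the interval by the same amount. Initially $L=\kappa+(p_1+p_2+p_3)/2$, and this relation between the length and the three periods is preserved. By $(b)$ no period becomes zero. The sum of the periods decreases by twice the smallest one, so the smallest one is eventually less than~$2\kappa$. Then~\eqref{short} holds.

Suppose that $(a)$ holds. Since $\delta<\kappa$, we have $\gcd(s_1,s_2)<\kappa$ or $0<2s_3-\pi<\kappa$. In the first case we apply the Euclidean algorithm to $p_1$ and $p_2$. Since $p_1+p_2\leq\pi$, the length of the interval always exceeds the sum of the two periods, and we arrive at~\eqref{short}. In the second case $p_3<L$, and $p=p_3-p_1-p_2=2(2s_3-\pi)$ is a period on $[0,L-p_1-p_2]$. Again~\eqref{short} holds.

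Let $C$ be the element corresponding to $p$. Let $X\subset[0,L-p]$ be the set of points at which a chain with product $C$ and total step $p$ starts. It contains an interval $[0,\eta]$. By reflecting and reversing chains we see that it contains $[L-p-\eta,L-p]$. If $\theta\in X$ and $\theta+p_1\leq L-p$, then $\theta+p_1\in X$. So $X$ contains finitely many intervals, including one at each end of $[0,L-p]$, with gaps of length less than $p_1\leq2\pi/3\leq\pi/\rho$.

\medskip
\emph{Step 4: averaging.} Put $H=H_C$ and
\[
w_\varepsilon(r)=\frac{r^{-\rho}}{\cosh(\varepsilon\log r)},\qquad
I_\varepsilon=\int_0^\infty M(r)w_\varepsilon(r)\frac{dr}r,\qquad
h_\varepsilon(\theta)=\frac1{I_\varepsilon}\int_0^\infty u_H(re^{i\theta})w_\varepsilon(r)\frac{dr}r .
\]
We have $(r\,d/dr)^2w_\varepsilon=(\rho^2+O(\varepsilon))w_\varepsilon$. By~\eqref{L1}, the $h_\varepsilon$ are bounded in $L^1$, and $h_\varepsilon''+\rho^2h_\varepsilon$ is a positive measure up to an error of norm $O(\varepsilon)$. So along a sequence $\varepsilon\to0$ they converge, as distributions, to a function $h$ with $h''+\rho^2h\geq0$. That is, $h$ is $\rho$-trigonometrically convex.

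The same averages of the harmonic function $g(r,t)$ converge locally uniformly to an even solution of $y''+\rho^2y=0$. As $g(r,0)=M(r)$, this solution is $\cos\rho t$. By~\eqref{chain}, $h\leq\cos\rho\beta<0$ on the intervals found in Step~3. Since the gaps are shorter than $\pi/\rho$, trigonometric convexity gives $h<0$ on the gaps as well.

Thus $h$ is negative on an interval of length $L-p>\pi-\kappa>\pi/\rho$. This contradicts the inequality $h(\theta)+h(\theta+\pi/\rho)\geq0$, which holds for all $\rho$-trigonometrically convex functions~\cite[Chapter~I, \S16]{Le}. The theorem follows in the cases $(a)$ and~$(b)$.

\medskip
\emph{Step 5: regular functions.} Let $f$ be regular. By what we have proved we may assume that $s_3<\pi/2$, so that all $p_j$ are less than~$\pi$. As $\rho$ is not an integer, the $F_j$ have completely regular growth~\cite[Chapter~II]{Le}. So $g(r,t)=r^\rho\cos\rho t$, and~\eqref{basic} gives the indicators of the $H_{C_j}$, up to a positive factor.

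We call $p\in(0,\pi)$ \emph{good} if there is an element $C$, rotating by $p$, such that the indicator of $H_C$ is negative at $\theta$ whenever $\theta,\theta+p\in J$. The $p_j$ are good. Let $p<p'$ be good, with $p\leq p_1$, and let $C,C'$ be the corresponding elements. Identify $J$ with $[0,L]$. By~\eqref{cocycle}, the indicator of $H_{C'C^{-1}}$ is negative on $[0,L-p']$ and on $[p,L-p'+p]$. The gap between these intervals, if there is one, is shorter than $p\leq\pi/\rho$. So the indicator is negative on the gap too, and $p'-p$ is good.

Since $\gcd(p_1,p_2,p_3)=2\delta<2\kappa$, the Euclidean algorithm produces a good number $p<2\kappa$. The corresponding indicator is negative on an interval of length $L-p>\pi/\rho$, which is again impossible. This completes the proof. \qed

\begin{remark}\label{rem}
Theorem~\ref{t3} leaves open whether~\eqref{bound} holds for irregular functions when $s_3<\pi/2$ and the angles satisfy a rational relation. Apply the subtractive algorithm of Step~3 to $(s_1,s_2,s_3)$, stopping if a zero appears, and let $\delta'$ be the infimum of the positive numbers that occur. Steps 1--4 show that every $f\in\M$ of order $\rho\leq3/2$ satisfies $\rho\leq\pi/(\pi-\delta')$. This settles the question whenever $\delta'=\delta$.
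\end{remark}

\end{document}
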